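\documentclass[12pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Nc}{\mathcal N}
\newcommand{\g}{\mathfrak g}
\DeclareMathOperator{\Ar}{Ar}
\DeclareMathOperator{\st}{st}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\step}[1]{\medbreak\noindent$\blacktriangleright$ \emph{#1}}

\title{Nilpotent groups with countably many Busemann points}
\author{Claude}
\date{Autonomous unpublished manuscript}

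\begin{document}
\maketitle

\begin{abstract}
We determine the finitely generated nilpotent groups all of whose Cayley graphs have countably many Busemann points.
\begin{itemize}[leftmargin=6mm]
\item Modulo torsion, they are the groups of step at most $2$ with no free $2$-step nilpotent subgroup of rank $3$. They include all $2$-step groups with commutator subgroup $\Z^2$. For these groups the Busemann points form finitely many orbits, which we classify.
\item Every other nilpotent group has a Cayley graph with a continuum of Busemann points. The property can also be lost in an extension of index $2$.
\end{itemize}
\end{abstract}

Gromov's horofunction boundary \cite{Gro} compactifies a Cayley graph $(\G,S)$ by the limits of its normalized distance functions. The limits taken along geodesic rays are the \emph{Busemann points}. Karlsson \cite{Kar} noticed that a countable boundary contains a finite orbit, and that a finite orbit makes a finite-index subgroup of $\G$ map onto $\Z$. The size of the boundary is therefore relevant to Gromov's theorem on polynomial growth. Tointon and Yadin \cite{TY} conjectured that Cayley graphs of polynomial growth have countably many Busemann points.

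\medbreak

This holds for abelian groups, by work of Develin \cite{Dev}. Walsh \cite{Wal} found the finite orbits of Busemann points of nilpotent groups, and the groups with finitely many Busemann points are the virtually cyclic ones \cite{TY,RY,BRY}. The closest work to ours is that of Bodart and Tashiro \cite{BT}. They proved that a torsionfree $2$-step nilpotent group with \emph{cyclic} commutator subgroup has finitely many orbits of Busemann points, for every generating set. They also disproved the conjecture, using the free $3$-step nilpotent group of rank $2$.

\medbreak

We find the exact class of nilpotent groups for which their finiteness theorem holds. Let $N_{2,3}$ denote the free $2$-step nilpotent group of rank $3$. Generating sets are finite and symmetric.

\begin{main}\label{A}
Let $\G$ be a finitely generated nilpotent group and $\G_0$ its quotient by the torsion subgroup. The following are equivalent.
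\begin{enumerate}[label={\normalfont(\alph*)},leftmargin=9mm]
\item Every Cayley graph of $\G$ has finitely many orbits of Busemann points.
\item Every Cayley graph of $\G$ has countably many Busemann points.
\item $\G_0$ has step at most $2$ and no subgroup isomorphic to $N_{2,3}$.
\item $\G_0$ has step at most $2$, and either $[\G_0,\G_0]$ has rank at most $2$ or $\G_0\simeq\Z^n\rtimes\Z$.
\end{enumerate}
When these conditions fail, some Cayley graph of $\G$ has a continuum of Busemann points.
\end{main}

New cases of finiteness include products of two Heisenberg groups, Heisenberg groups over rings of quadratic integers, and groups with commutator subgroups of any rank. The description of the orbits in \cite[Theorem 2.7]{BT} extends to all of them. An \emph{iterated face} of $S$ is obtained by taking the letters above a proper face of the convex hull of $S$ in the abelianization, and then repeatedly taking faces in the abelianization of the subgroup that the remaining letters generate (Definition \ref{def:face}).

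\begin{main}\label{B}
Under the conditions of Theorem \ref{A}, the orbits of Busemann points of $(\G,S)$ are in bijection with the iterated faces of $S$.
\end{main}

The main work is the implication (d) $\Rightarrow$ (a). As in \cite{BT}, we ask which commutators can be produced by reordering an infinite word. In a cyclic group it suffices to produce both signs. In $\Z^2$, a gain in one coordinate may come with a much larger loss in the other, and the ratio may change with the scale. We rule this out by assigning new sizes to the letters, so that the constraints from all scales become inequalities for a single alternating form.

\medbreak

The converse rests on two short constructions. They show that Conjectures 1(b) and 2 of \cite{BT} fail, and that the standard Cayley graph of the Engel group has a continuum of Busemann points, a case raised in \cite[Remark 3.8]{BT}. A third construction shows that nilpotent cannot be replaced by virtually nilpotent.

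\begin{main}\label{C}
Let $\Nc$ be the $2$-step nilpotent group on $x,y,z$ with the one relation $[x,z]=[y,z]$. Then $\Nc\times D_\infty$ has a Cayley graph with a continuum of Busemann points, although its index-$2$ subgroup $\Nc\times\Z$ satisfies the conditions of Theorem \ref{A}.
\end{main}

Thus, for general groups of polynomial growth, the answer depends on more than the commensurability class. We do not obtain a classification in that generality.

\section{Preliminaries}

\subsection{Busemann points and faces}

We write $\bar w$ for the element represented by a word $w$, and $\gamma_n$ for the prefix of length $n$ of an infinite word $\gamma$. A geodesic infinite word defines the Busemann point $b_\gamma(g)=\lim_n\big(d(g,\bar\gamma_n)-n\big)$. We use two standard facts, see \cite[Proposition 2.1]{Wal} and \cite[Section 1.3]{BT}.
\begin{enumerate}[label=(F\arabic*),leftmargin=12mm]
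\item Every Busemann point is of the form $b_\gamma$. Its orbit consists of the $b_\eta$ with $\eta$ a geodesic word having an infinite suffix in common with $\gamma$.
\item We have $b_\gamma=b_\eta$ if and only if each prefix of either word extends to a geodesic word representing the same element as a prefix of the other.
\end{enumerate}
Call $\gamma$ \emph{rigid} if each of its prefixes is the only geodesic word for the element it represents. By (F2), distinct rigid words give distinct Busemann points.

\begin{definition}\label{def:face}
For $E\subseteq S$, let $V_E=\langle E\rangle^{\rm ab}\otimes\R$ and let $P_E\subset V_E$ be the convex hull of the image of $E$. A \emph{face} of $E$ is the set of letters of $E$ lying above a nonempty proper face of $P_E$. The \emph{iterated faces} of $S$ are its faces, their faces, and so on.
\end{definition}

\begin{lemma}\label{lem:face}
{\normalfont(a)} If $E$ is an iterated face, then every word in $E^*$ is geodesic, and every geodesic word representing the same element also lies in $E^*$.

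\noindent{\normalfont(b)} If $x_1,\dots,x_r\in\G$ are linearly independent in $\G^{\rm ab}\otimes\R$, then $\{x_1^m,\dots,x_r^m\}$ is a face of some generating set, for some $m\ge1$.
\end{lemma}
\begin{proof}
(a) A face of $S$ is the set of letters where a linear form attains its maximum on $S$, and this maximum is positive. This proves the claim for faces of $S$. Suppose it holds for $E$, and let $E'$ be a face of $E$. Two words of $E^*$ with the same length and the same image in $V_E$ have the same barycenter. If one of them uses only $E'$, so does the other.

(b) Take a linear form equal to $1$ on each $x_i$, and add the elements $x_i^{\pm m}$ to a generating set on which this form is less than $m$.
\end{proof}

\subsection{Groups not containing $N_{2,3}$}

Let $\G_0$ be torsionfree of step at most $2$. The commutator defines an alternating map $\beta$ from $V=\G_0^{\rm ab}\otimes\Q$ to $W=[\G_0,\G_0]\otimes\Q$. If $\G_0$ is not abelian, it is of the form $\Z^n\rtimes\Z$ exactly when $\beta$ vanishes on a hyperplane, that is, when
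\begin{equation}\label{eq:hyp}
\beta(y,z)=h(y)v(z)-h(z)v(y)
\end{equation}
for a linear form $h$ and a linear map $v$.

\begin{lemma}\label{lem:alg}
Conditions {\normalfont(c)} and {\normalfont(d)} of Theorem \ref{A} are equivalent.
\end{lemma}
\begin{proof}
A homomorphism from $N_{2,3}$ is injective if it is injective on the center. So (c) says that $\beta(x,y),\beta(y,z),\beta(z,x)$ are always linearly dependent. This holds if $\dim W\le2$, or if $\beta$ vanishes on a hyperplane.

Assume (c) and $\dim W\ge3$. Suppose that all the maps $\beta(x,\cdot)$ have rank at most $1$, and take one whose image is a line. The vectors $y$ with $\beta(x,y)\ne0$ span $V$ and give the same line, so $\dim W=1$. Hence some $v=\beta(x,\cdot)$ has rank at least $2$.

Whenever $v(y),v(z)$ are independent, $\beta(y,z)$ lies in their span. Such pairs are Zariski dense, so $v$ is onto $W$. Fix $y$ with $v(y)\ne0$. Modulo $v(y)$, the linear maps $\beta(y,\cdot)$ and $v$ are pointwise collinear and $v$ has rank at least $2$. So the first is a scalar multiple $h(y)$ of the second. By antisymmetry, \eqref{eq:hyp} holds whenever $v(y),v(z)$ are independent. Fixing $z$ in this identity shows that $h$ agrees with a linear form outside a proper subspace. With this form, \eqref{eq:hyp} holds everywhere by density.
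\end{proof}

\section{Reordering infinite words}

\subsection{Flexible words}

Let $D$ be a finite alphabet, $\beta\colon\Z^D\times\Z^D\to\Z^d$ an alternating bilinear map, and $W$ the real span of its values. Inside $\beta$, a word stands for its vector of letter counts. The \emph{area} of a word is
\[ \Ar(t_1\cdots t_k)=\frac12\sum_{i<j}\beta(t_i,t_j), \]
and the \emph{value} of a reordering is the change in area. Thus replacing a subword $tu$ by $ut$ has value $\beta(u,t)$, and the values of reorderings of disjoint subwords add up.

Fix an infinite word $\gamma=s_1s_2\cdots$ in which every letter of $D$ occurs infinitely often. Let $Z_T$ be the set of values of reorderings of the words $s_{T+1}\cdots s_k$, for $k\ge T$, and let $Z_\infty=\bigcap_TZ_T$. Then $Z_T+Z_\infty\subseteq Z_T$, and $Z_\infty$ is a monoid.

\begin{definition}
The word $\gamma$ is \emph{flexible} if there is $R$ such that, for every $T$, every point of $W$ lies within distance $R$ of $Z_T$.
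\end{definition}

The sets $Z_T$ decrease and lie in a lattice. So if $\gamma$ is flexible, then $Z_\infty$ is $R$-dense too. It then positively spans $W$, hence is a subgroup of finite index in $W\cap\Z^d$.

\begin{theorem}\label{thm:flex}
If $\dim W\le2$, or if $\beta$ has the form \eqref{eq:hyp}, then $\gamma$ is flexible.
\end{theorem}

For $\dim W=1$ this is \cite[Lemma 2.10]{BT}, which states that each $Z_T$ is then the group generated by the values of $\beta$. We make two reductions.

\begin{enumerate}[label=(R\arabic*),leftmargin=12mm]
\item Letters $s$ with $\beta(s,\cdot)=0$ may be deleted from $\gamma$.
\item Let $U$ be spanned by lines on which $Z_\infty$ has nonzero vectors of both directions. If $\gamma$ is flexible for $\beta$ modulo $U$, it is flexible for $\beta$. Indeed $Z_\infty$ contains a lattice of $U$, and $Z_T+Z_\infty\subseteq Z_T$.
\end{enumerate}

\subsection{Groups with an abelian hyperplane}

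\begin{proof}[Proof of Theorem \ref{thm:flex} when $\beta$ has the form \eqref{eq:hyp}]
We may assume that $h$ is nonzero and integer-valued, and we may replace $(h,v)$ by $(-h,-v)$. Call $h_k=h(\gamma_k)$ the height at time $k$.

\step{Suppose that $h\ge0$ on $D$.}
A letter $t$ with $h(t)=0$ can be moved across the nearest letter with $h>0$, on its right or on its left. So $Z_\infty$ contains positive and negative multiples of $v(t)$. By (R2) and (R1), we may assume that $h>0$ on $D$. Now $\beta(s,t)$ is a positive multiple of $v(t)/h(t)-v(s)/h(s)$. The pairs $st$ occurring infinitely often in $\gamma$ are the edges of a strongly connected graph on $D$. Hence the corresponding vectors $-\beta(s,t)\in Z_\infty$ positively span $W$.

\step{Suppose that $h$ takes both signs on $D$, and $(h_k)$ is unbounded, say from above.}
We have $W=v(\ker h)$. The cone of nonnegative vectors of $\ker h$ spans $\ker h$, and is generated by integer vectors $\kappa_1,\dots,\kappa_m$. Let $\mathcal C\subseteq W$ be its image under $v$.

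Given $T$, reserve disjoint sets of letters after time $T$ with count vectors $\kappa_1,\dots,\kappa_m$. Sending the $i$-th set to a later time $k_i$, for each $i$, has value
\[ c_T+\sum_i h_{k_i}v(\kappa_i)+O(1). \]
Here $c_T$ does not depend on the $k_i$. The error comes from pairs of moved letters, so it is bounded independently of $T$. The heights change by bounded steps. So these values are $O(1)$-dense in a translate of $\mathcal C$, and in all of $W$ if $(h_k)$ is also unbounded from below.

If $(h_k)$ is bounded from below, take a letter $r$ with $h(r)<0$. In addition, move an occurrence of $r$ from a late time $k$ back to time $T$. Up to a constant and a uniformly bounded error, this adds
\[ -\beta(\gamma_k,r)=-v\big(h_kr+|h(r)|\gamma_k\big). \]
The vector in parentheses lies in $\ker h$, and all its coordinates tend to infinity with $k$. So the resulting translates of $\mathcal C$ cover $W$.

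\step{Suppose that $(h_k)$ is bounded.}
The formula
\[ \Ar(\gamma_k)=\frac12\sum_{i\le k}(h_{i-1}+h_i-h_k)\,v(s_i) \]
shows that a reordering has value $0$ if it preserves the multiset of pairs $(h_{i-1},s_i)$. The pairs that occur infinitely often are the edges of a finite strongly connected graph, whose vertices are heights. Let $c$ be a closed walk through all these edges. By Euler's theorem, every tail of $\gamma$ can be reordered with value $0$ so as to contain any given power of $c$. Hence $Z_\infty$ contains the values of all reorderings of powers of $c$.

Moving a letter by one period gives $\pm\beta(c,s)$ for every $s$. Given $s\ne t$, take a subword $s\,u\,t\,u's\,u\,t$, where $sutu'$ is a period. Move the first $s$ next to the second, then move either $t$ next to the other. The total value is $\beta(c,s)\pm\big(\beta(c,t)+\beta(s,t)\big)$. Therefore $\pm\beta(s,t)\in Z_\infty$.
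\end{proof}

\subsection{Two tools in rank two}

Now let $\dim W=2$. By (R1), we assume that $\beta(s,\cdot)\ne0$ for every letter $s$. After each occurrence of $s$, consider the first letter $t$ with $\beta(s,t)\ne0$. Some letter $s^+$ arises in this way infinitely often. Moving $s$ just past it shows that
\begin{equation}\label{eq:local}
-g_s\in Z_\infty,\qquad\text{where } g_s=\beta(s,s^+)\ne0 .
\end{equation}

The first tool is an integer version of Stoll's reduction of real words \cite[Lemma 3.3]{Sto}. A \emph{block} is a maximal run of one letter.

\begin{lemma}[Gathering]\label{lem:gather}
In a finite word $w$, the occurrences of a letter $s$ can be moved into at most three blocks without splitting any other block. The value is a combination of at most three vectors $\beta(u,s)$, with $u$ a prefix of $w$ and coefficients in $[-1,1]$.
\end{lemma}
\begin{proof}
Let the $i$-th block of $s$ have length $n_i$ and be preceded by the word $u_i$. Changing the lengths to $n_i'$, with the same sum, has value $\sum(n_i'-n_i)\beta(u_i,s)$. By Carath\'eodory's theorem, this vanishes for some real $n_i'\ge0$ of which at most three are nonzero. Round them to integers, keeping the sum.
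\end{proof}

To compare several scales we work in an ultrapower ${}^*\R$ of the reals, and extend $\gamma$ and the sets $Z_T$ by transfer. For $y>0$, we write $x\lesssim y$ if $x/y$ is finite, and $x\ll y$ or $x=o(y)$ if it is infinitesimal. We write $x\asymp y$ if $x\lesssim y\lesssim x$, and $\st$ for the standard part.

\begin{definition}
A \emph{patch} is an interval of infinite indices, together with an internal reordering of that subword of $\gamma$. A \emph{scheme} consists of finitely many disjoint patches and finitely many \emph{moves}. A move is a letter $t$ and a destination, which is a gap between letters at an infinite time. The destination lies either outside the patches or in a reordered patch. If $Y$ is the count vector of the letters before the destination, the \emph{value} of the move is $\beta(Y,t)$.
\end{definition}

The vector $Y$ does not depend on whether the other patches are applied. Up to a finite error, $\beta(Y,t)$ is the value of bringing a letter $t$ from a finite time to the destination.

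Fix linear coordinates $(A,B)$ on $W$, and abbreviate $A(\beta(s,t))$ to $A(s,t)$, and likewise for $B$. A \emph{box} is a pair $(p,q)$ of positive infinite numbers. A vector $z$ \emph{fits} in the box if $A(z)\lesssim p$ and $B(z)\lesssim q$. Its \emph{shadow} is then
\[ \big(\st(A(z)/p),\ \st(B(z)/q)\big)\in\R^2 . \]
A move \emph{fits} if each of the vectors $Y_s\beta(s,t)$, $s\in D$, fits, and so does the value of its patch, if it has one. The shadow of a move is that of its value.

\begin{lemma}\label{lem:sep}
Suppose that $\gamma$ is not flexible, and fix a scheme and a box. Some nonzero linear form on $\R^2$ is nonpositive on the shadows of all fitting moves, and of all fitting vectors $\ell z$ with $z\in Z_\infty$ and $\ell\in{}^*\N$.
\end{lemma}
\begin{proof}
Otherwise finitely many of these shadows $v_1,\dots,v_m$ positively span $\R^2$. Choose a continuous map $\theta\colon\R^2\to[0,\infty)^m$ with $\sum\theta_i(y)v_i=y$. Apply the patches of the moves involved, and no others. Fix $T\in\N$ and a large real disk $\Delta$ centered at $0$. For each move, reserve more than $\max_\Delta\theta_i+1$ occurrences of its letter at finite times after $T$, all distinct.

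Place the letters of the word at the integer points of a line. Give the reserved letters distinct target points in their destination gaps. For $y\in{}^*\Delta$, define $F(y)\in{}^*Z_T$ as follows. If $v_i$ comes from a move, send the first $\lfloor\theta_i(y)\rfloor$ reserved letters to their targets. Send the next one the fraction $\theta_i(y)-\lfloor\theta_i(y)\rfloor$ of the way, breaking ties arbitrarily. Take the value of this reordering, and add $\lfloor\theta_i(y)\ell\rfloor z$ for each $v_i$ that comes from a vector $\ell z$.

After dividing the coordinates by $p$ and $q$, we have $|F(y)-y|\le C_0$ with $C_0$ independent of $\Delta$ and $T$. Indeed, the patches and the at most $m$ letters in transit contribute a bounded amount, because the moves fit. The initial positions of the reserved letters and their mutual crossings contribute an infinitesimal amount.

Near any given $y$, at most $2m$ letters move. Each of them crosses at most one stationary letter and the other moving letters. So the local oscillation of $F$, before normalization, is bounded by a real number $R$ independent of $\Delta$ and $T$. A partition of unity gives an internal continuous map within distance $R$ of $F$. When $\Delta$ is large, Brouwer's theorem and transfer show that its image contains every standard point of $W$. Each such point is then within $R$ of ${}^*Z_T$, hence of $Z_T$. So $\gamma$ is flexible.
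\end{proof}

\subsection{Flexibility in rank two}

\begin{proof}[Proof of Theorem \ref{thm:flex} when $\dim W=2$]
Suppose that $\gamma$ is not flexible. By (R2) and the case $\dim W=1$,
\begin{equation}\label{eq:nounit}
Z_\infty\text{ does not contain two nonzero vectors of opposite directions.}
\end{equation}
Let $K\in\N$ be large. It will tend to infinity at the end of Step 3.

\step{Step 1: a preferred direction.}
Let $C=(K+1)^{3|D|+1}$, and call the intervals $(C^\nu,C^{\nu+1}]$ \emph{windows}. Gathering all letters in turn reorders a window into at most $3|D|$ blocks. By the choice of $C$, one of them, say $x^\ell$ with $x=x_\nu$, is at least $K$ times longer than the whole prefix before it. In particular $\ell\ge C^\nu$. The \emph{main move} of the window sends $x^+$ to the end of this block. Its value is
\begin{equation}\label{eq:mainmove}
\ell\,\big(g_x+O(1/K)\big),
\end{equation}
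where the implied constant depends only on $\beta$. We fix these choices for all $\nu\in\N$ and extend them by transfer.

For infinite $\nu$, the main moves of the windows $\nu$ and $\nu+1$ fit in the box $(C^\nu,C^\nu)$. If $g_{x_\nu}$ and $g_{x_{\nu+1}}$ were independent, these two moves and the vectors \eqref{eq:local} would contradict Lemma \ref{lem:sep}. So they are parallel for all infinite $\nu$, hence for all large $\nu$. By \eqref{eq:local} and \eqref{eq:nounit}, the $g_{x_\nu}$ are eventually positive multiples of one vector $e\in\{g_s:s\in D\}$.

From now on we use coordinates with $A(e)=0$ and $B(e)>0$, chosen once for each possible $e$. Call $(a,b)\ne(0,0)$ \emph{admissible} for a scheme and a box if $b\ge0$ and the form $(a,b)$ is nonpositive on the shadows of all fitting moves. Since $-e\in Z_\infty$, Lemma \ref{lem:sep} shows that admissible forms always exist.

\step{Step 2: a preferred sign for $A$.}
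Call $s$ \emph{active} if $A(s,\cdot)\ne0$, and let $N(n)$ be the number of active letters in $\gamma_n$. It tends to infinity, as $\dim W=2$. Put $L=3|D|+20$. The last $L$ windows contained in $[1,n]$ are called \emph{recent}. They cut $[1,n]$ into at most $L+2$ \emph{pieces}. A \emph{test at time $n$} is a pair of disjoint intervals $I,J$ such that
\begin{itemize}[leftmargin=7mm]
\item $I$ is a recent window with at most $N(n)/10$ active letters;
\item $J$ lies in one piece, contains exactly $\lfloor N(n)/L^3\rfloor$ active letters, and is preceded by at least as many.
\end{itemize}
A test carries three moves. One is the main move of $I$. For the other two, gather a most frequent active letter $s$ of $J$, choose $t$ with $A(s,t)\ne0$, and send $t$ to either end of a longest block of $s$.

Let $n$ be infinite. The three moves fit in the box $(N(n),n)$. The shadow of the main move has positive second coordinate, and the other two shadows have different first coordinates. This has two consequences.
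\begin{enumerate}[label=(\roman*),leftmargin=9mm]
\item All admissible forms have $a\ne0$, with the same sign. Indeed, the main move excludes $a=0$. If two forms had opposite signs, a positive combination of them would have $a=0$. Then both would have $b=0$, and all three first coordinates would vanish. We call this sign the \emph{sign of the test}.
\item If the sign is positive, one of the three shadows has negative first coordinate. Take an admissible form. If $b>0$, this is true of the main move. If $b=0$, it is true of one of the other two.
\end{enumerate}

We claim that all tests at infinite times have the same sign. Take a test at time $n$, and another at time $n$ or $n+1$. If they are disjoint, a form admissible for their union shows that their signs agree. In general there is a third test at time $n$ disjoint from both. To find its window, note that at most $9$ recent windows have too many active letters, and at most $4$ meet the given intervals. Removing this window and the four given intervals from the pieces leaves at most $L+7$ intervals, with at least $N(n)/3$ active letters in total. One of them contains a suitable $J$. So the sign depends only on $n$, and is the same for $n$ and $n+1$.

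Now fix a test at each large time $n\in\N$. Choose a unit vector $(a_n,b_n)$ with $b_n\ge0$ which minimizes the largest of the three numbers $a_nA(z)/N(n)+b_nB(z)/n$, where $z$ is the value of one of its moves. For infinite $n$, the standard part of $(a_n,b_n)$ is admissible. So $a_n$ and $a_{n+1}$ have the same sign for all infinite $n$, hence for all large $n$. This proves the claim.

Replacing $A$ by $-A$ if necessary, we assume that the sign is positive. We restrict $K$ to an infinite set of values giving the same coordinates $(A,B)$.

\step{Step 3: one inequality for each pair of scales.}
Fix an infinite $k$, independent of $K$, and let $X$ be the count vector of $\gamma_k$. All its coordinates are infinite. Sort the letters into classes $1,\dots,m$ according to the order of magnitude of $X_s$, and let $c(s)$ be the class of $s$. Let $r_1\ll\dots\ll r_m$ be the counts of one letter from each class, chosen active if possible.

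For each class $i$ with an active letter, take $n_i\le k$ with $N(n_i)=r_i$, and a test at time $n_i$. For each letter $s$, take an interval $J_s\subseteq[1,k]$ of infinite indices with at least $X_s/L$ occurrences of $s$, and gather $s$ in it.

All these intervals can be chosen disjoint. There are at most $3|D|$ choices to make, and each has $3|D|$ pairwise disjoint candidates. Select the candidate that ends first. It meets at most one candidate for each other choice, so we can continue by induction.

Besides the moves of the tests, the scheme has the following \emph{basic moves}. Every letter $t$ is sent to time $k$, and to both ends of a longest block of $s$ in $J_s$, for every $s$. For a destination with count vector $Y$, define $\eta\in\R^D$ by $\eta_u=\st(Y_u/r_{c(u)})$, and let $\eta^{(i)}$ be its part supported on class $i$. The destination $k$ gives a vector $\xi$ with positive coordinates. The two destinations in $J_s$ give vectors $\eta^s,\hat\eta^s$ with
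\begin{equation}\label{eq:block}
0\le\eta^s\le\hat\eta^s\le\xi,\qquad \hat\eta^s-\eta^s=\delta_s\,s,\qquad \delta_s\ge\xi_s/(3L).
\end{equation}

Let $i(t)$ be the largest class containing a letter $u$ with $A(u,t)\ne0$, or $0$ if there is none. Define $j(t)$ in the same way using $B$. The \emph{type} of a basic move of $t$ is $(i(t),j(t))$ if its destination is $k$. If the destination is one of the two in $J_s$, the type is the coordinatewise maximum of $(i(t),j(t))$ and $(i(s),j(s))$. By Lemma \ref{lem:gather}, a basic move of type at most $(i,j)$, with $i,j\ge1$, fits in the box $(r_i,r_j)$. Its shadow there is $\big(A(\eta^{(i)},t),B(\eta^{(j)},t)\big)$.

We claim that for $0\le i\le j\le m$ with $j\ge1$, there are $a,b\ge0$ with $a+b=1$ and
\begin{equation}\label{eq:star}
a\,A(\eta^{(i)},t)+b\,B(\eta^{(j)},t)\le0\quad\text{for all basic moves of type at most }(i,j).
\end{equation}
Moreover $a=0$ if $i=0$ (we set $\eta^{(0)}=0$), and $b=O(1/K)$ if $i=j$.

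If $i=0$, only inactive letters are moved, so all values lie in $\R e$. Suppose that $B(\eta^{(j)},t)>0$. Apply the patch, and bring sufficiently many letters $t$ from finite times after $T$ to the destination. The value is a positive multiple of $e$. By transfer, $Z_T$ contains such a multiple. Adding copies of $-e$, we find one in $(0,1]\,e$. As $T$ is arbitrary, this contradicts \eqref{eq:nounit}.

If $i\ge1$ and class $i$ has no active letter, take $(a,b)=(1,0)$. Otherwise we compare $r_j$ with $n_i$, noting that $n_i\ge r_i$.
\begin{itemize}[leftmargin=7mm]
\item If $r_j\ll n_i$, the moves in \eqref{eq:star} fit in the box $(r_i,n_i)$ with second coordinate $0$. An admissible form for this box has $a>0$. So $(1,0)$ satisfies \eqref{eq:star}.
\item If $r_j\asymp n_i$, take an admissible form for $(r_i,r_j)$. It has $a>0$ by Step 2. When $i=j$, applying it to the main move \eqref{eq:mainmove} of the test gives $b=O(1/K)$.
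\item If $r_j\gg n_i$, take an admissible form for $(r_i,r_j)$. The moves of the test fit in this box with second coordinate $0$. So $a\ge0$ by (ii).
\end{itemize}

This proves the claim. Now let $K\to\infty$ along a subsequence on which the finitely many real vectors $\eta^s,\hat\eta^s$ and $(a,b)$ converge. The types and $\xi$ do not depend on $K$. In the limit, \eqref{eq:block} and \eqref{eq:star} still hold, and $b=0$ when $i=j$. The rest of the proof uses only these facts.

\step{Step 4: new sizes for the letters.}
We arrange the symbols $A_1,\dots,A_m,B_1,\dots,B_m$ into a sequence of \emph{levels}. Start at $(i,j)=(m,m)$, and let $(a,b)$ be the form given by \eqref{eq:star}. The current level contains $A_i$ if $a>0$, and $B_j$ if $b>0$. Decrease $i$ by one if $a>0$, decrease $j$ by one if $b>0$, and repeat. The inequalities $0\le i\le j$ are preserved, and the process ends at $(0,0)$. Each symbol lies in one level, and $A_j$ comes strictly before $B_j$.

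Fix an infinite $\lambda>0$. We choose $y_1,\dots,y_m>0$ in ${}^*\R$, and give $A_i$ the weight $\lambda y_i$ and $B_j$ the weight $y_j$, so that
\begin{itemize}[leftmargin=7mm]
\item weights in an earlier level are infinitely larger than weights in a later level;
\item in a level $\{A_i,B_j\}$ with form $(a,b)$, we have $\lambda y_i/y_j=a/b$.
\end{itemize}
This is done by induction on $j$, in the spirit of the representation of semiorders by Scott and Suppes \cite{SS}. If $B_j$ shares its level with $A_i$, then $i<j$ and the second condition defines $y_j$. Otherwise choose $y_j$ in the appropriate gap between the orders of magnitude already used. In both cases $\lambda y_j$ is infinitely larger than all the weights defined so far. This is what the position of $A_j$ requires.

Set $\omega=\lambda A+B$, an alternating form on ${}^*\R^D$, and
\[ \tilde\eta=\sum_iy_i\,\eta^{(i)},\qquad y_s=y_{c(s)},\qquad \mu_t=\max_s\,y_s|\omega(s,t)|. \]
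Up to a factor $\asymp1$, the number $\mu_t$ is the larger of the weights of $A_{i(t)}$ and $B_{j(t)}$, where index $0$ has weight $0$. For a basic move of type $(i_0,j_0)$, expand
\[ \omega(\tilde\eta,t)=\sum_i\lambda y_i\,A(\eta^{(i)},t)+\sum_jy_j\,B(\eta^{(j)},t), \]
and consider the first level containing $A_{i_0}$ or $B_{j_0}$. The terms of earlier levels vanish. The terms of this level have a nonpositive sum, by \eqref{eq:star}. The later terms are negligible compared with its weight. Therefore
\begin{equation}\label{eq:ineq}
\omega(\tilde\xi,t)\le o(\mu_t),\qquad \omega(\tilde\eta,t)\le o(\mu_s+\mu_t)\quad\text{for }\eta\in\{\eta^s,\hat\eta^s\}.
\end{equation}

\step{Step 5: antisymmetry.}
Let $M=\max_ty_t\mu_t>0$. Among the letters with $y_t\mu_t\asymp M$, choose $s$ with $y_s$ maximal. Then $\mu_s\lesssim\mu_t$ for all these letters $t$. For $\eta\in\{\xi,\eta^s,\hat\eta^s\}$ we obtain
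\[ y_t\,\omega(\tilde\eta,t)\le o(M)\qquad\text{for every }t\in D. \]
This follows from \eqref{eq:ineq} if $y_t\mu_t\asymp M$, and from $\omega(\tilde\eta,t)\lesssim\mu_t$ otherwise. For $\eta\in\{\eta^s,\hat\eta^s\}$, we have
\[ 0=\omega(\tilde\eta,\tilde\xi)+\omega(\tilde\xi,\tilde\eta)=\sum_t\xi_t\,y_t\,\omega(\tilde\eta,t)+\sum_t\eta_t\,y_t\,\omega(\tilde\xi,t). \]
Every term is at most $o(M)$, so every term is $o(M)$ in absolute value. Since $\xi_t$ is a positive real, $y_t\,\omega(\tilde\eta,t)=o(M)$ for both values of $\eta$. Subtracting and using \eqref{eq:block}, we get $y_sy_t\,\omega(s,t)=o(M)$ for all $t$. This says that $y_s\mu_s=o(M)$, contrary to the choice of $s$.
\end{proof}

\section{Orbits of Busemann points}

In this section $\G$ satisfies condition (d) of Theorem \ref{A}. For nonempty $D\subseteq S$, a \emph{$D$-word} is an infinite word over $D$ in which each letter of $D$ occurs infinitely often.

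\begin{proposition}\label{prop:prefix}
Let $\gamma$ be a $D$-word and $u\in D^*$. Some prefix of $\gamma$ has a reordering which begins with $u$ and represents the same element of $\G$.
\end{proposition}
\begin{proof}
Let $\Hc=\langle D\rangle$. Let $Q_T\subseteq[\Hc,\Hc]$ be the set of elements $\bar w'\bar w^{-1}$, where $w$ is a prefix of $\gamma$ and $w'$ is a reordering that fixes the first $T$ letters. Put $Q=\bigcap_TQ_T$. Then $Q_TQ\subseteq Q_T$, and $Q$ is a monoid.

Take for $\beta$ the commutator map of $\G_0$. The image of $Q_T$ in $\G_0$ is $Z_T$. Since the torsion subgroup is finite, the image of $Q$ is $Z_\infty$. By Theorem \ref{thm:flex}, this is a finite-index subgroup of the image of $[\Hc,\Hc]$. Thus each $q\in Q$ has some $q'\in Q$ with $qq'$ of finite order, and $Q$ is a finite-index subgroup of $[\Hc,\Hc]$. The $Q_T$ are decreasing unions of cosets of $Q$, so $Q_T=Q$ for some $T$.

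For $v\in D^*$ and $s,t\in D$, a long prefix of $\gamma$ has reorderings $\gamma_Tv\,st\,v'$ and $\gamma_Tv\,ts\,v'$. So $Q$ contains the conjugate of $sts^{-1}t^{-1}$ by $\bar\gamma_T\bar v$. This commutator has a finite conjugacy class in $\Hc$, so all its conjugates arise in this way. Hence $Q=[\Hc,\Hc]$.

Now reorder a prefix of $\gamma$ so that it begins with $u$. Cancel the resulting element of $[\Hc,\Hc]$ by a reordering further along.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B} and of {\normalfont(d) $\Rightarrow$ (a)}]
By (F1), every orbit contains the limit of a geodesic $D$-word, for some $D$. Proposition \ref{prop:prefix} shows that all words in $D^*$ are then geodesic. With (F2), it also shows that all $D$-words have the same limit $b_D$. So there are at most $2^{|S|}$ orbits. It remains to identify them.

\step{The set $D$ lies in a face of $S$.}
Otherwise its barycenter is interior to $P_S$. Then there are $u\in D^*$ and a shorter word $u'\in S^*$ with the same image in $V_S$. In $\G_0$ we have $\bar u=\bar u'z$, where $z$ is central and has a power in the commutator subgroup. As $z^n$ has length $O(\sqrt n)$, the word $u^n$ is not geodesic for large $n$. (Compare \cite[Proposition 2.1]{BT}.)

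\step{If $E$ is a minimal iterated face containing $D$, then $b_D=b_E$.}
The barycenter of $D$ is a rational point of the relative interior of $P_E$. So we can find $u\in D^*$ containing every letter of $D$, and a palindrome $p\in E^*$ containing disjoint copies of all two-letter words over $E$, with the same length and the same image in $V_E$.

Let $p_n$ be obtained from $p$ by repeating each letter $n$ times. Palindromes have area $0$, so $p_n$ and $p^n$ are equal in $\G_0$. Hence $\bar u^n=\bar p_nz^n$ in $\G_0$, where $z$ is central and has a power in the commutator subgroup of $\langle E\rangle$. For suitable large $n$, the element $z^n$ is a product of $O(n)$ commutators of letters of $E$. Shuffling a subword $s^nt^n$ produces any power of $[t,s]$ from $0$ to $n^2$. So some reordering $v$ of $p_n$ equals $u^n$ in $\G_0$.

The map $g\mapsto\bar u^{-n}g\bar v$ permutes the finite torsion subgroup, so $\bar u^{nN}=\bar v^N$ in $\G$ for some $N\ge1$. Thus the geodesic rays $u^\infty$ and $v^\infty$ meet infinitely often, and $b_D=b_E$.

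\step{Distinct iterated faces give distinct orbits.}
Each iterated face $E$ defines a point $b_E$, by Lemma \ref{lem:face}. Suppose that $b_{E'}$ is in the orbit of $b_E$. By (F1), $b_{E'}=b_\eta$ for a geodesic word $\eta$ which eventually uses only $E$. By (F2), a geodesic can leave $\eta$ arbitrarily late, join an $E'$-word, follow it through every letter of $E'$, and return to $\eta$. Lemma \ref{lem:face}(a) gives $E'\subseteq E$, and we conclude by symmetry.
\end{proof}

\section{Cayley graphs with a continuum of Busemann points}

\subsection{Step at least three}

Let $\g$ be the Mal'cev Lie algebra of $\G_0$, with lower central series $(\g_i)$.

\begin{lemma}\label{lem:engel}
Let $x,y\in\G$ have logarithms $X,Y\in\g$ with $[X,[X,Y]]\notin\g_4$. There is a continuum of infinite words over $\{x,y\}$, no prefix of which represents the same element as another word over $\{x,y\}$.
\end{lemma}
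\begin{proof}
Call $w$ \emph{good} if, for every $n\ge0$, no other word over $\{x,y\}$ represents $\bar wx^n$. Since $X$ and $Y$ are independent modulo $\g_2$, words representing the same element have the same letter counts. So the empty word is good. It suffices to show that, if $w$ is good, then $wx^{T-|w|}y$ is good for all large $T$.

We work modulo $\g_4$. Put $u=yx^{-1}$, $U=\log u$ and $c(t)=x^tux^{-t}$, so that
\[ \log c(t)=U+t[X,U]+\tfrac12t^2[X,[X,U]]. \]
Here $[X,[X,U]]\ne0$, and hence $[X,U]\notin\g_3$. A word of length $\ell$ whose letters $y$ are preceded by $t_1<\dots<t_k$ letters represents $c(t_1)\cdots c(t_k)x^\ell$. If it equals $wx^{T-|w|}yx^n$, then
\[ c(t_1)\cdots c(t_k)=g\,c(T), \]
where $k$ and $g$ depend only on $w$. Apply the Baker--Campbell--Hausdorff formula, first modulo $\g_3$ and then modulo $\g_4$. It gives
\[ \sum t_i=T+O(1),\qquad\sum t_i^2=T^2+O(T), \]
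with constants independent of $n$. So $t_k\ge\sum t_i^2/\sum t_i\ge T-O(1)$. It follows that $d=t_k-T$ and $t_1,\dots,t_{k-1}$ are bounded, and hence so is $c(T+d)c(T)^{-1}$. The logarithm of this element is $Td\,[X,[X,U]]+O(1)$, so $d=0$ for large $T$. Both words therefore end in $yx^n$. Cancel this suffix and use that $w$ is good.
\end{proof}

In the Engel group the two standard generators form a face and, in a suitable order, satisfy the hypothesis. So its standard Cayley graph has a continuum of rigid words.

\subsection{The group $N_{2,3}$}

\begin{lemma}\label{lem:free}
Let $x,y,z$ freely generate $N_{2,3}$, and let the integers $a_n\ge1$ satisfy $a_{n+1}>(a_1+\dots+a_n)^3$. No prefix of $x^{a_1}y^{a_2}z^{a_3}x^{a_4}y^{a_5}z^{a_6}\cdots$ represents the same element as another word over $\{x,y,z\}$.
\end{lemma}
\begin{proof}
Let $N_{st}$ count the pairs formed by an $s$ and a later $t$. Words representing the same element have the same letter counts and the same numbers $N_{xy},N_{yz},N_{zx}$. (These are the three statistics of nontransitive dice \cite{Try}.) Let $w_n$ consist of the first $n$ blocks. We prove by induction that a reordering $v$ of $w_n$ which decreases none of these three numbers is $w_n$ itself. This is clear for $n\le2$.

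Let $n\ge3$, and rename the letters cyclically so that $w_n=w_{n-2}\,z^{a_{n-1}}x^{a_n}$. Let $M=|w_{n-2}|$, let $m<M$ be the number of $x$'s in $w_{n-2}$, and let $Z>M^3$ be the number of $z$'s in $w_n$. Then
\[ N_{zy}(v)\le N_{zy}(w_n)\le M^2,\qquad N_{xz}(v)\le N_{xz}(w_n)\le mZ. \]
If the $(m+1)$-th $x$ of $v$ came before some $y$, at most $M^2$ letters $z$ would precede it. This would give $N_{xz}(v)\ge(m+1)(Z-M^2)>mZ$. So the last $a_n$ letters $x$ of $v$ come after all the $y$'s.

Moving them to the end preserves $N_{xy}$ and $N_{yz}$, and strictly increases $N_{zx}$ unless they are already there. By induction the resulting word is $w_{n-1}x^{a_n}=w_n$. So there was no increase, and $v=w_n$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{A}]
We have proved (c) $\Leftrightarrow$ (d) $\Rightarrow$ (a), and (a) $\Rightarrow$ (b) holds since $\G$ is countable. Suppose that (c) fails.

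If $\G_0$ has step at least $3$, some $x,y\in\G$ satisfy the hypothesis of Lemma \ref{lem:engel}. Indeed, in characteristic $0$ the identity $[X,[X,Y]]=0$ forces step at most $2$. Otherwise $\G_0$ has step $2$, and some $x,y,z\in\G$ freely generate a copy of $N_{2,3}$ in $\G_0$.

In both cases these elements are independent in $\G^{\rm ab}\otimes\R$, and their $m$-th powers satisfy the same hypothesis. By Lemma \ref{lem:face}(b), we may assume that they form a face of a generating set. By Lemma \ref{lem:face}(a), Lemma \ref{lem:engel} or Lemma \ref{lem:free} then provides a continuum of rigid words.
\end{proof}

\subsection{An extension of index two}

\begin{proof}[Proof of Theorem \ref{C}]
The group $\Nc\times\Z$ is torsionfree of step $2$ with commutator subgroup $\Z^2$, so it satisfies (d). Write $D_\infty=\langle t,r\mid r^2=1,\ rtr=t^{-1}\rangle$, and put
\[ \mathsf x=(x,t),\quad\mathsf y=(y,t^{-1}),\quad\mathsf z=(z,r),\qquad S=\{\mathsf x,\mathsf y,\mathsf z,(1,t),(1,r)\}^{\pm1}. \]
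Let $\alpha\colon\Nc\to\Z$ send $x,y,z$ to $1,1,2$, and define $f(g,t^jr^\varepsilon)=\alpha(g)+j$ for $\varepsilon\in\{0,1\}$. Along an edge, $f$ increases by at most $2$. Equality holds exactly for $\mathsf z$, for $\mathsf x$ when $\varepsilon=0$, and for $\mathsf y$ when $\varepsilon=1$. Hence every word
\[ \mathsf x^{a_1}\mathsf z\,\mathsf y^{a_2}\mathsf z\,\mathsf x^{a_3}\mathsf z\,\mathsf y^{a_4}\cdots \]
is geodesic. We show that it is rigid when each $a_n$ is large enough in terms of the previous ones. This gives a continuum of rigid words.

Consider the prefix ending with the $n$-th power. A geodesic word for the same element has the same shape, with exponents $a_i+d_i\ge0$ for $1\le i\le n$. Equality in $\Nc$ preserves the letter counts, the number $N_{xy}$, and the sum $N_{zx}+N_{zy}$. In particular
\[ \sum_{i\text{ odd}}d_i=\sum_{i\text{ even}}d_i=\sum_ii\,d_i=0,\qquad\text{so}\qquad\sum_{i\le n-2}\Big\lfloor\frac{n-i}2\Big\rfloor d_i=0. \]
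If $n\le2$, all $d_i$ vanish. For $n\ge3$, these equations and the inequalities $d_i\ge-a_i$ bound every $|d_i|$ in terms of $a_1,\dots,a_{n-2}$.

Say that the last power is one of $\mathsf x$. The change in $N_{xy}$ is then $-d_na_{n-1}+O(1)$, with an error bounded in terms of $a_1,\dots,a_{n-2}$. If the last power is one of $\mathsf y$, the same holds for $N_{yx}$. So $d_n=0$ when $a_{n-1}$ is large enough. Cancel the last power and the preceding $\mathsf z$, and conclude by induction on $n$.
\end{proof}

\end{document}
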